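\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{claim*}{Claim}

\newcommand{\wto}{\overset{w}{\to}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Banach-Saks in convex metric spaces]{Banach-Saks in uniformly and
nearly uniformly convex metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kell proved that uniformly $p$-convex metric spaces, $1<p<\infty$, have a
Banach-Saks property for $p$-barycenters. Here it is shown that uniform
convexity of balls is enough and that one subsequence serves for all
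$p\in[1,\infty]$. For a modulus of power type $q\ge2$ and finite $p$ the
barycenters converge at the rate $N^{-1/(q(q-1))}$, and this rate is optimal.

In nearly uniformly convex spaces the stable form of the property is shown to
be equivalent to a uniform Opial condition. Near uniform convexity alone is
not enough: Hilbert space has a strictly convex, nearly uniformly convex
renorming in which the property fails for every finite $p$.
\end{abstract}

\maketitle

A metric space has the $p$-Banach-Saks property if every bounded sequence has
a subsequence $(x_n)$ for which the $p$-barycenters of the measures
$\frac1N\sum_{n\le N}\delta_{x_n}$ converge. In this paper we study how much
convexity this property requires and how fast the barycenters converge.

The model is Kakutani's theorem \cite{Kak} on Ces\`aro means in uniformly
convex Banach spaces. For $CAT(0)$-spaces the property goes back to Jost
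\cite{Jost}, see also \cite{Bac}. Yokota \cite{Yok1} proved it for $p=2$ and
sequences of radius less than $\pi/2$ in $CAT(1)$-spaces, and studied
$p$-barycenters in that setting in \cite{Yok2}. Kell \cite{Kell} adapted
Yokota's argument to uniformly $p$-convex spaces with $1<p<\infty$. His proof
uses uniform convexity of the functional defining the barycenter and states
no rate. Rates are known for the related problem of independent samples under
an upper curvature bound, see \cite{BBS,Sch}.

We only assume that balls, up to some radius, are uniformly convex. The
functional then need not be convex, and the theorems of \cite{Kell} and
\cite{Yok1} both become special cases (Corollary \ref{cor:BS}). If the modulus
of convexity has power type $q\ge2$, then for finite $p$ the barycenter of any
$N$ terms of the subsequence lies within $O(N^{-1/(q(q-1))})$ of the weak
limit (Corollary \ref{cor:rate}). The unit vectors of $\ell^q$ show that this
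cannot be improved for any $p$ (Proposition \ref{prop:sharp}).

The weakest uniform convexity considered in \cite{Kell} is the near uniform
convexity of Huff \cite{Huff}, and it is natural to ask whether it already
suffices. Theorem \ref{thm:counter} shows that it does not, even for strictly
convex norms arbitrarily close to a Hilbert norm. Theorem \ref{thm:NUC}
identifies what is missing: in a nearly uniformly convex space, all
approximate barycenters converge along some subsequence exactly when some
subsequence satisfies a uniform Opial condition.

The first section collects the convexity conditions. The second contains the
main tool, a non-linear Bessel inequality. After a short section on
barycenters we prove the Banach-Saks theorems and then construct the
counterexample. Orlicz barycenters are treated at the end.

\section*{Convexity of balls}

Throughout, $(X,d)$ is a complete metric space, $B_r(x)$ is a closed ball and
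$s_+=\max\{s,0\}$. A midpoint of $x$ and $y$ is a point at distance
$\frac12d(x,y)$ from both. By a \emph{modulus} we mean a convex increasing
bijection $\rho$ of $[0,\infty)$ with $\rho(2)\le1$. Convexity gives
$\rho(1)\le\frac12$ and
\begin{equation}\label{eq:mono}
M\rho(t/M)\ge M'\rho(t/M')\qquad\text{for }t\ge0\text{ and }0<M\le M'.
\end{equation}

\begin{defn}[Uniform $\infty$-convexity up to radius $R$]
Let $0<R<\infty$. The space $X$ is uniformly $\infty$-convex up to radius $R$
with modulus $\rho$ if any $x,y$ with $d(x,y)\le2R$ have a midpoint, and every
such midpoint $m$ satisfies
\begin{equation}\label{eq:UC}
d(m,z)\le M-M\rho\bigl(d(x,y)/M\bigr)
\quad\text{whenever }x,y\in B_M(z),\ 0<M\le R.
\end{equation}
\end{defn}

By \eqref{eq:mono} it suffices to check \eqref{eq:UC} for
$M=\max\{d(x,z),d(y,z)\}$. For the same reason \eqref{eq:UC} implies
\begin{equation}\label{eq:UC2}
d(m,z)\le\max\{d(x,z),d(y,z)\}-R\rho\bigl(d(x,y)/R\bigr)
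\quad\text{for }x,y\in B_R(z).
\end{equation}

\begin{example*}
(1) In \cite{Kell}, following \cite{Foe}, a space with midpoints is called
\emph{uniformly $\infty$-convex} if there is a non-decreasing
$\rho_\infty:(0,\infty)\to(0,1)$ such that $d(x,y)>\epsilon M$ implies
$d(m,z)\le(1-\rho_\infty(\epsilon))M$, where $M=\max\{d(x,z),d(y,z)\}$. Such a
space satisfies \eqref{eq:UC} for every $R$ with
$\rho(s)=\frac12\int_0^s\rho_\infty$. Uniform $p$-convexity for $1<p<\infty$
is the stronger condition in which $M$ is the $p$-mean of the two distances.

(2) By Clarkson's inequality, $\ell^q$ with $2\le q<\infty$ satisfies
\eqref{eq:UC} for every $R$ with $\rho(s)=\frac1q(s/2)^q$.

(3) A $CAT(1)$-space satisfies \eqref{eq:UC} for every $R<\pi/2$ with
$\rho(s)=\frac18s^2\cos R$. Indeed, for $t=d(x,y)$ comparison with the sphere
gives
\[
\cos d(m,z)\ge\frac{\cos M}{\cos(t/2)}\ge\cos M+\frac{t^2}{8}\cos R,
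\]
and the cosine is $M$-Lipschitz on $[0,M]$.
\end{example*}

\begin{lem}\label{lem:nearest}
Let $X$ be uniformly $\infty$-convex up to radius $R$ and let $C$ be an
intersection of balls of radius at most $R$. Then $C$ contains all midpoints
of pairs of its points. If $C$ meets $B_R(x)$, then $C$ has a point nearest
to $x$.
\end{lem}
\begin{proof}
The first statement follows from \eqref{eq:UC2}. Take $z_k\in C\cap B_R(x)$
with $d(x,z_k)\to d(x,C)$. By \eqref{eq:UC2},
\[
R\rho\bigl(d(z_k,z_l)/R\bigr)\le\max\{d(x,z_k),d(x,z_l)\}-d(x,C).
\]
So $(z_k)$ is Cauchy, and its limit is a nearest point.
\end{proof}

A subset of a geodesic space is convex if it contains every geodesic between
two of its points. A sequence is $\epsilon$-separated if its terms are at
mutual distance at least $\epsilon$.

\begin{defn}[Nearly uniformly convex]
A geodesic space with convex balls is nearly uniformly convex if for all
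$\epsilon,R>0$ there is a $\sigma=\sigma(\epsilon,R)>0$ such that the closed
convex hull of every $\epsilon$-separated sequence in a ball $B_s(o)$ with
$s\le R$ meets $B_{s-\sigma}(o)$.
\end{defn}

Since necessarily $\epsilon/2\le s\le R$, this is equivalent to the
multiplicative definition in \cite{Kell}. By \eqref{eq:UC2}, uniformly
$\infty$-convex spaces are nearly uniformly convex. Further examples come from
the following standard criterion, compare \cite{Huff}.

\begin{lem}\label{lem:crit}
Let $X$ be a reflexive, strictly convex Banach space. Suppose there is a $c>0$
such that
\begin{equation}\label{eq:crit}
\liminf_j\|v+v_j\|^2\ge\|v\|^2+c\liminf_j\|v_j\|^2
\end{equation}
whenever $v\in X$ and $v_j\to0$ in the weak topology of $X$. Then $X$ is
nearly uniformly convex.
\end{lem}
\begin{proof}
By strict convexity the geodesics are the segments. An $\epsilon$-separated
sequence in $B_s(0)$ has a subsequence $v+v_j$ as above, with $v$ in its
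closed convex hull and $\liminf\|v_j\|\ge\epsilon/2$. Hence
$\|v\|^2\le s^2-c\epsilon^2/4$, and $\sigma=c\epsilon^2/(8R)$ will do.
\end{proof}

\section*{Weak convergence and Bessel's inequality}

The following notion is the $\Delta$-convergence of Lim \cite{Lim}. On Banach
spaces it may differ from convergence in the weak topology.

\begin{defn}[Weak sequential convergence]
For a bounded sequence we write $x_n\wto x$ if, for every subsequence
$(x_{n'})$, the point $x$ is the unique minimizer of
$y\mapsto\limsup d(y,x_{n'})$.
\end{defn}

If $x_n\wto x$ and $d(x,x_n)\to r$, then passing to a subsequence which
realizes the lower limit shows
\begin{equation}\label{eq:opial}
\liminf_nd(y,x_n)\ge r\qquad\text{for all }y\in X.
\end{equation}
Subsequences will usually be denoted by $(x_n)$ again. The next lemma is the
standard compactness argument, included because our convexity is only local.

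\begin{lem}\label{lem:compact}
Let $X$ be uniformly $\infty$-convex up to radius $R$. Every sequence in a
ball of radius less than $R$ has a subsequence with $x_n\wto x$ and
$d(x,x_n)\to r$ for some $x\in X$ and $r<R$.
\end{lem}
\begin{proof}
For infinite $J\subset\mathbb N$ put $f_J(y)=\limsup_{n\in J}d(y,x_n)$ and
$r(J)=\inf f_J$. Choose infinite sets $\mathbb N=I_0\supset I_1\supset\cdots$
with $r(I_k)\le r(J)+1/k$ for all infinite $J\subset I_{k-1}$. Let $I$ be an
infinite set with $I\setminus I_k$ finite for all $k$. Then $r(J)=r(I)=:r<R$
for all infinite $J\subset I$.

If $f_J(y),f_J(y')\le r+\eta<R$ for such a $J$, then \eqref{eq:UC2} gives
$R\rho(d(y,y')/R)\le\eta$. Thus minimizing sequences are Cauchy and $f_J$ has
exactly one minimizer. As $f_J\le f_I$, it is the minimizer $x$ of $f_I$.
Finally, $f_J(x)=r$ for all $J$ means that $d(x,x_n)\to r$ along $I$.
\end{proof}

Inequality \eqref{eq:opial} concerns one point $y$ at a time. Barycenters move
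with $N$, so we need a bound that is uniform in $y$. For an orthonormal
sequence one has $1-\|y-e_n\|=\langle y,e_n\rangle+O(\|y\|^2)$, which explains
the name of the following statement.

\begin{prop}[Bessel's inequality]\label{prop:Bessel}
Let $X$ be uniformly $\infty$-convex up to radius $R$ with modulus $\rho$.
Assume $x_n\wto x$ and $d(x,x_n)\to r<R$, and let $\epsilon_n>0$ be arbitrary.
Then there is a subsequence with $|d(x,x_n)-r|\le\epsilon_n$ such that the
functions $g_n(y)=\bigl(r-\epsilon_n-d(y,x_n)\bigr)_+$ satisfy
\[
\sum_{n=1}^\infty\rho\left(\frac{g_n(y)}{d(x,y)}\right)\le1
\qquad\text{whenever }0<d(x,y)\le R.
\]
\end{prop}

\begin{rem*}
The idea of following the nearest points of successive intersections is taken
from the proofs of the no-dimensional Helly theorem in \cite{ABMT} and
\cite{Iva}. A similar selection of a subsequence, with circumcenters in a
$CAT(0)$-space, is used by Lytchak and Petrunin \cite{LP}.
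\end{rem*}

\begin{proof}
Choose finite sets $S_n\subset[0,r]$ which meet $[s,s+\epsilon_n/2]$ for every
$s\in[0,r]$. Suppose $x_1,\dots,x_{n-1}$ have been selected. There are finitely
many sets
\[
C=\bigcap_{i\in F}B_{s_i}(x_i),\qquad F\subset\{1,\dots,n-1\},\quad s_i\in S_i,
\]
where $C=X$ if $F=\varnothing$. For each of them which meets $B_R(x)$, Lemma
\ref{lem:nearest} provides a point $z_C\in C$ nearest to $x$, which we fix once
and for all. By \eqref{eq:opial} the next term $x_n$ can be selected such that
$|d(x,x_n)-r|\le\epsilon_n$ and $d(z_C,x_n)\ge r-\epsilon_n/2$ for all these
$C$.

Let $t=d(x,y)\in(0,R]$ and let $n_1<\dots<n_k$ be indices with
$g_{n_j}(y)>0$. Pick $s_{n_j}\in S_{n_j}$ with
$0\le s_{n_j}-d(y,x_{n_j})\le\epsilon_{n_j}/2$, and put
\[
C_j=\bigcap_{1\le i\le j}B_{s_{n_i}}(x_{n_i}),\qquad z_j=z_{C_j},\qquad
t_j=d(x,z_j).
\]
The sets $C_j$ decrease and contain $y$, so $0=t_0\le t_1\le\dots\le t_k\le t$.
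For $j\ge1$,
\[
d(z_{j-1},z_j)\ge d(z_{j-1},x_{n_j})-s_{n_j}\ge g_{n_j}(y)>0.
\]
In particular $t_j>0$. Both $z_{j-1}$ and $z_j$ lie in
$C_{j-1}\cap B_{t_j}(x)$. Their midpoint lies in $C_{j-1}$, so \eqref{eq:UC}
and \eqref{eq:mono} give
\[
t_{j-1}\le t_j-t_j\rho\bigl(g_{n_j}(y)/t_j\bigr)
\le t_j-t\rho\bigl(g_{n_j}(y)/t\bigr).
\]
Summing over $j$ yields $t\sum_j\rho(g_{n_j}(y)/t)\le t_k\le t$.
\end{proof}

\section*{Barycenters}

A \emph{weight} is a finitely supported sequence $a=(a_n)$ of non-negative
numbers with sum $1$. For a finite non-empty $F\subset\mathbb N$ let $a_F$ be
the uniform weight on $F$. Given $(x_n)$, the $p$-Wasserstein distance between
$\sum a_n\delta_{x_n}$ and $\delta_y$ is
\[
w_p(a,y)=\Bigl(\sum_na_nd(y,x_n)^p\Bigr)^{1/p},\qquad
w_\infty(a,y)=\max_{a_n>0}d(y,x_n).
\]
It is non-decreasing in $p$ and $1$-Lipschitz in $y$, and
$d(y,y')\le w_p(a,y)+w_p(a,y')$.

\begin{defn}[$p$-barycenter]
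For $p\in[1,\infty]$, a $p$-barycenter of $a$ is a minimizer of
$w_p(a,\cdot)$.
\end{defn}

Uniqueness is not assumed, and the results below hold for every choice of
barycenters. For existence in $CAT(1)$-spaces see \cite{Yok1,Yok2}.

\begin{lem}
In a nearly uniformly convex space every weight has a $p$-barycenter for every
$p\in[1,\infty]$.
\end{lem}
\begin{proof}
Take a minimizing sequence $(y_k)$ such that $d(y_k,x_n)$ converges to some
$s_n$ whenever $a_n>0$. The sets $\bigcap_{a_n>0}B_{s_n+1/l}(x_n)$ are
non-empty, bounded, closed and convex, and they decrease with $l$. By the
reflexivity theorem of \cite{Kell}, such a family in a nearly uniformly convex
space has a common point. This point is a minimizer.
\end{proof}

To pass between exponents we will use
\begin{equation}\label{eq:power}
(u+\beta)^s\le u+2^s\beta\qquad\text{for }u,\beta\in[0,1]\text{ and }s\ge1,
\end{equation}
which holds because the left hand side is convex in $\beta$.

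\section*{Banach-Saks}

\subsection*{Uniformly convex balls}

The size of a weight is measured by the dual Orlicz norm
\[
\|a\|_*=\sup\Bigl\{\sum a_ns_n\ \Big|\ s_n\ge0,\ \sum\rho(s_n)\le1\Bigr\}.
\]
By Jensen's inequality $\|a_F\|_*=\rho^{-1}(1/|F|)$. We also need the error
terms
\[
E_p(a)=2^p\sum_n2^{-n}a_n\quad(p<\infty),\qquad
E_\infty(a)=\max_{a_n>0}2^{-n}.
\]
Any other positive sequence could be used in place of $2^{-n}$.

\begin{thm}\label{thm:main}
Let $X$ be uniformly $\infty$-convex up to radius $R$ with modulus $\rho$.
Assume $x_n\wto x$ and $d(x,x_n)\to r\in(0,R)$. Then there is a subsequence
with the following property. Let $a$ be a weight, $p\in[1,\infty]$, and let $b$
satisfy $w_p(a,b)\le w_p(a,x)$, as every $p$-barycenter does. Then
$\tau=d(b,x)/R$ satisfies $\tau\le2$ and
\[
\rho(\tau)\le\Lambda\bigl(\tau\|a\|_*+E_p(a)\bigr),\qquad
\Lambda=\frac{2R}{(R-r)\rho(1)}.
\]
\end{thm}
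\begin{proof}
Apply Proposition \ref{prop:Bessel} with
$\epsilon_n=\min\{2^{-n}r,\,R-r,\,R\rho(1)/4\}$. Then $d(x,x_n)\le R$ for all
$n$, so $t=d(b,x)\le2w_p(a,x)\le2R$. We may assume $t>0$. Let $m$ be a midpoint
of $x$ and $b$.

Step 1: a pointwise bound. If $d(b,x_n)\le R$, then \eqref{eq:UC2} gives
\begin{equation}\label{eq:mid}
r-\epsilon_n-g_n(m)\le d(m,x_n)\le\max\{r+\epsilon_n,d(b,x_n)\}-R\rho(\tau).
\end{equation}
The maximum is at most $d(b,x_n)+g_n(b)+2\epsilon_n$. Therefore
\begin{equation}\label{eq:point}
d(b,x_n)\ge r+(R-r)\rho(\tau)-g_n(b)-g_n(m)-3\epsilon_n.
\end{equation}
Since $\rho(\tau)\le1$, inequality \eqref{eq:point} also holds if
$d(b,x_n)>R$.

Step 2: the terms $g_n$. As $d(x,m)=t/2\le R$, Bessel's inequality gives
$\sum a_ng_n(m)\le\frac t2\|a\|_*$. If $t\le R$, it also gives
$\sum a_ng_n(b)\le t\|a\|_*$. Suppose $t>R$. If $g_n(b)>0$, then $d(b,x_n)<r$,
and \eqref{eq:mid} shows
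\[
g_n(m)\ge R\rho(1)-2\epsilon_n\ge\tfrac12R\rho(1)\ge\tfrac12\rho(1)g_n(b).
\]
So in both cases $\sum a_ng_n(b)\le t\|a\|_*/\rho(1)$, and
\[
\sum_na_n\bigl(g_n(b)+g_n(m)\bigr)\le\frac{2R}{\rho(1)}\,\tau\|a\|_*.
\]

Step 3: averaging. We have $\sum a_n\epsilon_n\le rE_p(a)$. From
$d(x,x_n)\le r(1+2^{-n})$ and, for finite $p$, from \eqref{eq:power} we get
\[
w_1(a,b)\le w_p(a,b)\le w_p(a,x)\le r+rE_p(a).
\]
Multiplying \eqref{eq:point} by $a_n$ and summing therefore yields
\[
(R-r)\rho(\tau)\le\frac{2R}{\rho(1)}\,\tau\|a\|_*+4rE_p(a).
\]
Finally $4r\le2R/\rho(1)$, because $\rho(1)\le\frac12$.
\end{proof}

\begin{cor}[Banach-Saks]\label{cor:BS}
Let $X$ be uniformly $\infty$-convex up to radius $R$. Every sequence in a ball
of radius less than $R$ has a subsequence $x_n\wto x$ such that, for every
$p\in[1,\infty]$, any $p$-barycenters $b_N$ of
$\frac1N\sum_{n\le N}\delta_{x_n}$ converge. For $p<\infty$ the limit is $x$.
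In particular, a uniformly $\infty$-convex space has the $p$-Banach-Saks
property for all $p\in[1,\infty]$.
\end{cor}
\begin{proof}
Start with the subsequence of Lemma \ref{lem:compact} and let $p<\infty$. If
$r=0$, then $d(b_N,x)\le2w_p(a_{\{1,\dots,N\}},x)\to0$. If $r>0$, pass to the
subsequence of the theorem. Then
\[
\rho\bigl(d(b_N,x)/R\bigr)\le\Lambda\bigl(2\rho^{-1}(1/N)+2^p/N\bigr)\to0.
\]
For $p=\infty$ the radii $r_N=\max_{n\le N}d(b_N,x_n)$ are non-decreasing and
less than $R$. By \eqref{eq:UC2} and minimality of $r_N$ we have
$R\rho(d(b_N,b_M)/R)\le r_M-r_N$ for $M\ge N$. So $(b_N)$ is Cauchy.
\end{proof}

\begin{cor}[Rate of convergence]\label{cor:rate}
In Theorem \ref{thm:main} let $\rho(s)=cs^q$ with $q\ge2$, and put
$q'=q/(q-1)$. There is a constant $C$, depending only on $c$, $q$ and $r/R$,
such that
\[
d(b,x)\le CR\Bigl(\sum_na_n^{q'}+E_p(a)\Bigr)^{1/q}.
\]
In particular, if $p<\infty$ and $F$ is any set of $N$ indices, then every
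$p$-barycenter $b$ of $a_F$ satisfies
\[
d(b,x)\le C(1+2^p)^{1/q}\,R\,N^{-\frac1{q(q-1)}}.
\]
For $p=\infty$ this holds with $2$ in place of $1+2^p$, provided
$\min F\ge\log_2N$.
\end{cor}
\begin{proof}
Let $A=\sum a_n^{q'}$, so that $\|a\|_*=c^{-1/q}A^{1/q'}$. By the theorem,
either $c\tau^q\le2\Lambda E_p(a)$ or
$\tau^{q-1}\le2\Lambda c^{-1-1/q}A^{1/q'}$. Raising the second inequality to
the power $q'$ bounds $\tau^q$ by a multiple of $A$. For $a=a_F$ we have
$A=N^{-1/(q-1)}\ge1/N$, $E_p(a)\le2^p/N$ and $E_\infty(a)=2^{-\min F}$.
\end{proof}

\begin{rem*}
(1) If the same modulus works for all radii, one can take $R=2r$. Then $C$
depends only on $c$ and $q$.

(2) In $CAT(1)$-spaces one obtains the rate $N^{-1/2}$ for all
$p\in[1,\infty)$ and all $r\in(0,\pi/2)$.

(3) For $p=\infty$ some condition on $\min F$ is needed. For
$x_n=(1+\frac1n)e_n$ in $\ell^2$, the circumcenters of the initial segments of
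any subsequence stay away from the weak limit $0$.
\end{rem*}

\subsection*{Optimality of the rate}

The unit vectors of $\ell^q$ satisfy $\lim_n\|y-e_n\|^q=1+\|y\|^q$, so
$e_n\wto0$ with $r=1$. They attain the main term of Corollary \ref{cor:rate},
up to a constant, for every weight and hence along every subsequence.

\begin{prop}\label{prop:sharp}
Let $2\le q<\infty$, $1\le p<\infty$ and $x_n=e_n\in\ell^q$. There is a
$c'=c'(p,q)>0$ such that every $p$-barycenter $b$ of every weight $a$ satisfies
\[
\|b\|\ge c'\Bigl(\sum_na_n^{q'}\Bigr)^{1/q}.
\]
For uniform weights this also holds for $p=\infty$.
\end{prop}
\begin{proof}
Put $A=\sum a_n^{q'}\le1$, $P=\max\{p,q\}$ and $\kappa=2^{-P-1}$. The vector
$y$ with coordinates $y_n=\kappa a_n^{q'-1}$ has
$\|y\|^q=\kappa^qA\le\kappa^2A$. Hence $\|y-e_n\|^q\le1-y_n+\kappa^2A$, and
\eqref{eq:power} gives $\|y-e_n\|^P\le1-y_n+\kappa A/2$. Since
$\sum a_ny_n=\kappa A$,
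\[
w_p(a,b)\le w_P(a,y)\le(1-\kappa A/2)^{1/P}\le1-\frac{\kappa A}{2P}.
\]
On the other hand, H\"older's inequality gives
\[
w_p(a,b)\ge w_1(a,b)\ge\sum_na_n(1-b_n)\ge1-A^{1/q'}\|b\|.
\]
Thus $c'=\kappa/(2P)$ works. For $p=\infty$ and a uniform weight take $P=q$
and note that $w_\infty(a,y)=w_q(a,y)$.
\end{proof}

For moduli which are not of power type we do not claim that Theorem
\ref{thm:main} is optimal.

\subsection*{Nearly uniformly convex spaces}

The following is a version, for a single sequence in a metric space, of the
uniform Opial property of Prus \cite{Prus}.

\begin{defn}[Opial gap]
A sequence with $d(x,x_n)\to r$ has an Opial gap at $x$ if for every $t>0$
there is a $\gamma(t)>0$ such that $\liminf_nd(y,x_n)\ge r+\gamma(t)$ whenever
$d(y,x)\ge t$.
\end{defn}

An Opial gap passes to subsequences and implies $x_n\wto x$. In a uniformly
$\infty$-convex space the converse holds. Indeed, \eqref{eq:UC2} and
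\eqref{eq:opial}, applied to a midpoint of $x$ and $y$ with $R=r+1$, show that
one can take $\gamma(t)=\min\{1,R\rho(t/R)\}$.

\begin{defn}[Stable $p$-Banach-Saks sequence]
We call $(x_n)$ a stable $p$-Banach-Saks sequence with limit $x$ if $b_k\to x$
for all weights $a^k$ and points $b_k$ such that
\[
\max_na^k_n\to0\qquad\text{and}\qquad w_p(a^k,b_k)-\inf_yw_p(a^k,y)\to0.
\]
\end{defn}

In particular, the $p$-barycenters of $\frac1N\sum_{n\le N}\delta_{x_n}$ then
converge to $x$.

\begin{thm}\label{thm:NUC}
Let $X$ be nearly uniformly convex and $d(x,x_n)\to r<\infty$. The following
are equivalent:
\begin{enumerate}
\item[(i)] Some subsequence has an Opial gap at $x$.
\item[(ii)] Some subsequence has the following property: for every $t>0$ there
are $\eta>0$ and $K<\infty$ such that each ball $B_{r+\eta}(y)$ with
$d(y,x)\ge t$ contains $x_n$ for at most $K$ indices $n$.
\item[(iii)] Some subsequence is a stable $p$-Banach-Saks sequence with limit
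$x$ for all $p\in[1,\infty)$.
\item[(iv)] Some subsequence is a stable $p$-Banach-Saks sequence with limit
$x$ for one $p\in[1,\infty)$.
\end{enumerate}
\end{thm}
\begin{proof}
(i)$\Longrightarrow$(ii): Assume $(x_n)$ has an Opial gap, and put
$\kappa(\tau)=\frac12\sigma(\gamma(\tau)/3,r+1)$.

\begin{claim*}
Let $\tau>0$ and $0<\eta\le\gamma(\tau)/2$, and let $C\subset B_{r+1}(o)$ be
non-empty, closed and convex. Then for all sufficiently large $n$,
\begin{equation}\label{eq:claim}
z\in C\cap B_{r+\eta}(x_n),\ d(z,x)\ge\tau
\quad\Longrightarrow\quad d(o,z)\ge d(o,C)+\kappa(\tau).
\end{equation}
\end{claim*}
\begin{proof}[Proof of the claim]
Suppose $z_n$ violates \eqref{eq:claim} for all $n$ in an infinite set $I$. For
each $k\in I$,
\[
\liminf_{n\in I}d(z_k,z_n)\ge\liminf_nd(z_k,x_n)-(r+\eta)\ge\gamma(\tau)/2.
\]
So $(z_n)$ has a $\gamma(\tau)/3$-separated subsequence. It lies in $C$ and in
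the ball around $o$ of radius $\min\{r+1,d(o,C)+\kappa(\tau)\}$. Near uniform
convexity now gives $d(o,C)\le d(o,C)-\kappa(\tau)$, which is absurd.
\end{proof}

Fix $t>0$ and put $s=\kappa(t)/4$ and
$\eta=\min\{1,s,\gamma(t)/2,\gamma(s)/2\}$. Select a subsequence inductively
such that $d(x,x_n)\ge r-s$ and such that \eqref{eq:claim} holds for
$\tau\in\{s,t\}$ and for the finitely many pairs
\[
C=\bigcap_{i\in F}B_{r+\eta}(x_i),\quad o=x_{\min F},\qquad
\varnothing\ne F\subset\{1,\dots,n-1\},
\]
with $C\ne\varnothing$.

Suppose $d(y,x)\ge t$ and $B_{r+\eta}(y)$ contains the terms with indices
$n_0<\dots<n_{k+1}$. Put
\[
o=x_{n_0},\qquad C_j=\bigcap_{0\le i\le j}B_{r+\eta}(x_{n_i}),\qquad
h_j=d(o,C_j).
\]
All $C_j$ contain $y$, and $0=h_0\le h_1\le\dots\le h_k$. Applying
\eqref{eq:claim} with $\tau=t$, $C=C_k$, $n=n_{k+1}$ and $z=y$ gives
\[
h_k\le d(o,y)-\kappa(t)\le r+\eta-4s\le r-3s.
\]
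Let $1\le j\le k$. Every $z\in C_j$ with $d(o,z)\le h_j+s$ satisfies
\[
d(z,x)\ge d(o,x)-d(o,z)\ge(r-s)-(r-2s)=s.
\]
So \eqref{eq:claim} applies to $z$ with $\tau=s$, $C=C_{j-1}$ and $n=n_j$.
Taking the infimum over $z$ we get $h_j\ge h_{j-1}+\kappa(s)$. Hence
$k\kappa(s)\le r$, and $K=2+r/\kappa(s)$ works for this $t$.

Now take nested subsequences for $t=1,\frac12,\frac13,\dots$ and pass to the
diagonal one. It satisfies (ii), since finitely many additional terms only
increase $K$.

(ii)$\Longrightarrow$(iii): Let $a^k$ and $b_k$ be as in the definition. Since
$\max_na_n^k\to0$, we have $w_p(a^k,x)\to r$, and so
$\limsup w_p(a^k,b_k)\le r$. But every $y$ with $d(y,x)\ge t$ satisfies
\begin{equation}\label{eq:far}
w_p(a^k,y)\ge w_1(a^k,y)\ge\bigl(1-K\max_na^k_n\bigr)(r+\eta),
\end{equation}
and the right hand side tends to $r+\eta$. Thus $d(b_k,x)<t$ for large $k$.

(iii)$\Longrightarrow$(iv) is clear.

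(iv)$\Longrightarrow$(i): Suppose $(x_n)$ is a stable $p$-Banach-Saks sequence
with limit $x$ and has no Opial gap. Then there are $t>0$, points $y_k$ with
$d(y_k,x)\ge t$, and sets $F_k$ of $k$ indices with $d(y_k,x_n)<r+1/k$ for
$n\in F_k$. Let $a^k=a_{F_k}$ and let $b_k$ minimize $w_p(a^k,\cdot)$ up to
$1/k$. Then $b_k\to x$, which implies $\inf_yw_p(a^k,y)\to r$. Since
$w_p(a^k,y_k)<r+1/k$, stability also gives $y_k\to x$, a contradiction.
\end{proof}

\begin{example*}[Baernstein's space]
Let $\|v\|_B^2=\sup\sum_k(\sum_{i\in F_k}|v_i|)^2$, where the supremum is over
finite sets $F_k\subset\mathbb N$ with $|F_k|\le\min F_k$ and
$\max F_k<\min F_{k+1}$. The completion of the finitely supported sequences in
this norm is reflexive and fails the classical Banach-Saks property
\cite{Bae}. By Kakutani's theorem it has no equivalent uniformly convex norm.

The equivalent norm $\|v\|^2=\|v\|_B^2+\|v\|_{\ell^2}^2$ is strictly convex.
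It satisfies $\|u+v\|^2\ge\|u\|^2+\|v\|^2$ if the support of $u$ precedes that
of $v$. Approximation by finitely supported vectors gives \eqref{eq:crit} with
$c=1$. So the space is nearly uniformly convex, and by \eqref{eq:crit} every
bounded sequence has a subsequence with an Opial gap. By Theorem
\ref{thm:NUC} it has the $p$-Banach-Saks property for all $p\in[1,\infty)$.
\end{example*}

\section*{A counterexample}

Theorem \ref{thm:NUC} leaves the possibility that exact barycenters always
converge along a subsequence, even without an Opial gap. We now rule this out.
The starting point is a type of norm used by Kuczumow and Prus \cite{KP} to
obtain non-compact asymptotic centers. We add linear functionals which force
the barycenters to follow a non-compact set of approximate centers.

\begin{thm}\label{thm:counter}
Let $(H,|\cdot|)$ be the separable infinite-dimensional real Hilbert space and
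$0<\delta<\frac1{10}$. There is a strictly convex, nearly uniformly convex norm
on $H$ with
\[
(1-6\delta)|v|^2\le\|v\|^2\le(1+3\delta)|v|^2,
\]
and a sequence $x_n\wto0$ in $(H,\|\cdot\|)$ with the following property. For
every subsequence $(x_{n_j})$ and every $p\in[1,\infty)$, the $p$-barycenters
of $\frac1N\sum_{j\le N}\delta_{x_{n_j}}$ do not converge.
\end{thm}
\begin{proof}
Step 1: the norm. Write $H=\ell^2\oplus\ell^2$ and $v=(z,u)$, and put
$\theta=1-6\delta$. Choose integers $N_0\ge2/\delta^2$ and $N_m\ge N_{m-1}^2$
such that
\[
G_m:=\sum_{N_{m-1}<j\le N_m}\frac1j\ge m^2\qquad(m\ge1).
\]
Note that $G_m\le\log N_m\le\sqrt{N_m}$, $N_{m-1}\ge m$ and
$\sum_{m\ge1}1/N_m\le1$. Call $F\subset\mathbb N$ admissible if $|F|=N_m$ for
some $m\ge1$, and in that case define
\[
\lambda_F(v)=\frac1{N_m}\Bigl(G_mu_m-\sum_{k\in F}z_k\Bigr).
\]
This functional has Hilbert norm at most $\sqrt{2/N_m}\le\delta$. Hence the
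seminorms
\[
s_n(v)=\sup\bigl\{|z_n+\lambda_F(v)|\ \big|\ F\text{ admissible},\ n\in F\bigr\}
\qquad(n\ge1)
\]
satisfy $|z_n|\le s_n(v)\le|z_n|+\delta|v|$, where the lower bound follows by
letting $m\to\infty$. Put $s_0=0$. Let $T_n$ be the projection which deletes
the coordinates $z_k$ and $u_k$ with $k\le n$, so that $T_0$ is the identity.
Define
\[
\|v\|^2=\sup_{n\ge0}\bigl(s_n(v)^2+\theta|T_nv|^2\bigr)+Q(v),\qquad
Q(v)=\sum_{k\ge1}\frac{z_k^2+u_k^2}{N_k}.
\]
This is a norm with
$\theta|v|^2\le\|v\|^2\le((1+\delta)^2+\delta^2)|v|^2\le(1+3\delta)|v|^2$. It
is strictly convex because $Q$ is positive definite.

If $v_j\to0$ in the weak topology, then
$|T_n(v+v_j)|^2=|T_nv|^2+|v_j|^2+o(1)$ for fixed $n$. As $s_n$ and $Q$ are
weakly lower semicontinuous,
\[
\liminf_j\|v+v_j\|^2\ge s_n(v)^2+\theta|T_nv|^2+Q(v)+\theta\liminf_j|v_j|^2.
\]
Taking the supremum over $n$ gives \eqref{eq:crit} with $c=\theta/2$. So the
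norm is nearly uniformly convex by Lemma \ref{lem:crit}.

Step 2: the sequence. Let $x_n=(e_n,0)$. If $|y|\le2\delta$, $v=x_n-y$ and
$k\ne n$, then $s_k(v)\le4\delta$ and
\begin{equation}\label{eq:other}
s_k(v)^2+\theta|T_kv|^2\le16\delta^2+(1-6\delta)(1+2\delta)^2\le1-2\delta.
\end{equation}
Since $s_n(x_n)=1$ and $T_nx_n=0$, this shows $\|x_n\|^2=1+1/N_n\to1$. For every
$y\in H$ we have $\liminf\|x_n-y\|^2\ge1+Q(y)$. Hence $x_n\wto0$.

From now on fix a subsequence $(x_{n_j})$, an exponent $p<\infty$ and a large
$m$. Write $N=N_m$, $J=N_{m-1}$, $F=\{n_1,\dots,n_N\}$ and $P=\max\{p,2\}$.

Step 3: a lower bound. Let $b=(z,u)$ be arbitrary. For $n\in F$,
\[
\|x_n-b\|\ge s_n(x_n-b)\ge1-z_n-\frac1N-\lambda_F(b).
\]
On averaging over $n\in F$ the coordinates $z_n$ cancel, and we obtain
\begin{equation}\label{eq:lower}
w_p(a_F,b)\ge w_1(a_F,b)\ge1-\frac{1+G_mu_m}{N}.
\end{equation}

Step 4: an upper bound. Put $\zeta_j=\delta/j$ for $J<j\le N$ and $\zeta_j=0$
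otherwise, so that $\sum\zeta_j=\delta G_m$. The point
\[
y=\Bigl(\sum_j\zeta_je_{n_j},\ \delta e_m\Bigr)
\]
satisfies $|y|\le2\delta$. Fix $j\le N$ and let $v=x_{n_j}-y$. If $n_j\in F'$
and $|F'|=N_l$, then
\[
N_l\lambda_{F'}(v)=\sum_{i:\,n_i\in F'}\zeta_i-1-\delta G_m\one_{l=m}.
\]
For $l<m$ this is non-positive, because the sum has at most $J$ terms, each at
most $1/J$. For $l=m$ it is non-positive as well. For $l>m$ we get
$\lambda_{F'}(v)\le G_m/N^2\le1/N$. In all cases
$\lambda_{F'}(v)\ge-\delta|v|\ge-2\delta$, so
$1-\zeta_j+\lambda_{F'}(v)>0$. It follows that
\[
s_{n_j}(v)^2\le(1-\zeta_j+1/N)^2\le1-\zeta_j+3/N.
\]
Next, since $n_j\ge j$,
\[
|T_{n_j}v|^2\le\frac{\delta^2}{\max\{j,J\}}+\delta^2\one_{j<m}
\le\frac{\zeta_j}2+\frac{\one_{j\le J}}{J}+\delta^2\one_{j<m}.
\]
All non-zero coordinates of $y$ have index at least $m$, so
$Q(v)\le1/N_j+1/N$. Together with \eqref{eq:other} these estimates give
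\[
\|x_{n_j}-y\|^2\le1-\frac{\zeta_j}2+\beta_j,\qquad
\beta_j=\frac4N+\frac1{N_j}+\frac{\one_{j\le J}}{J}+\delta^2\one_{j<m}.
\]
Here $\beta_j\le1$ and $\sum_{j\le N}\beta_j\le m+6$. By \eqref{eq:power} and
$G_m\ge m^2$ we have for large $m$
\[
w_P(a_F,y)^P\le1-\frac{\delta G_m/2-2^P(m+6)}{N}\le1-\frac{\delta G_m}{4N},
\]
and therefore
\begin{equation}\label{eq:upper}
w_p(a_F,y)\le1-\frac{\delta G_m}{4PN}.
\end{equation}

Step 5: conclusion. By \eqref{eq:lower} and \eqref{eq:upper}, for all large $m$
every $p$-barycenter $(z,u)$ of the first $N_m$ terms of the subsequence has
\[
u_m\ge\frac{\delta}{4P}-\frac1{m^2}.
\]
If these barycenters converged in $H$, then the coordinate $u_m$ of the $m$-th
one would tend to $0$. Hence they do not converge.
\end{proof}

\begin{rem*}
This space has the classical Banach-Saks property, since that property is
invariant under isomorphisms. Together with Baernstein's space this shows that,
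for finite $p$, the classical and the $p$-Banach-Saks property are independent
of each other, even among strictly convex, nearly uniformly convex Banach
spaces.
\end{rem*}

\appendix

\section*{Orlicz barycenters}

Let $L:[0,\infty)\to[0,\infty)$ be convex and strictly increasing with $L(0)=0$
and $L(1)=1$. An $L$-barycenter of a weight $a$ is a minimizer of
\[
w_L(a,y)=\inf\Bigl\{t>0\ \Big|\ \sum_na_nL\bigl(d(y,x_n)/t\bigr)\le1\Bigr\}.
\]
Kell \cite{Kell} indicates a Banach-Saks theorem for these barycenters under
uniform convexity assumptions adapted to $L$. No assumption depending on $L$ is
needed.

\begin{cor}
Let $X$ be nearly uniformly convex and let $(x_n)$ have an Opial gap at $x$.
There is a subsequence such that, for every $L$, any $L$-barycenters of weights
$a^k$ with $\max_na^k_n\to0$ converge to $x$. In particular, every bounded
sequence in a uniformly $\infty$-convex space has such a subsequence.
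\end{cor}
\begin{proof}
Take the subsequence of Theorem \ref{thm:NUC}(ii). For $t>r$ we have
$\sum_na^k_nL(d(x,x_n)/t)\to L(r/t)<1$, so $\limsup w_L(a^k,x)\le r$. By
Jensen's inequality $w_L\ge w_1$, and \eqref{eq:far} finishes the proof.
\end{proof}

\end{document}
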